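# A Dichotomy for Optimal Reachability in Extended Weighted Timed Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weighted timed automata model the consumption of resources in real-time systems and, unlike hybrid automata, have a decidable optimal-reachability problem. Many models between the two have been studied, one at a time, by adding some new guard, clock update or price. In this paper we classify such extensions. We allow any finite set of guards and updates given by rational polyhedra, of semialgebraic tests, and of continuous piecewise-rational prices on bounded clock values. For each such set, optimal reachability is either PSPACE-complete or undecidable, and a geometric criterion says which. In the first case a corner-point abstraction computes the optimal cost, with unbounded clocks and weights of both signs. In the second case, optimal cost $0$ cannot even be told from $-\infty$. We also show that the single price $x^2$ makes optimal reachability undecidable when all weights are non-negative.

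## 1 Introduction

Timed automata [AD94] equip finite automata with clocks, and have become the usual model for verifying real-time systems. Their reachability problem is PSPACE-complete. Hybrid automata [ACHH93] allow richer variables, guards and assignments, but one stopwatch already makes reachability undecidable [HKPV98].

Weighted timed automata [ATP01, BFH+01] lie between the two. A run accumulates a cost, at a constant rate in each location and by a fixed amount on each edge. The optimal cost of reaching a target can be computed with the corner-point abstraction [BBBR07], or symbolically with priced zones [LBB+01]. Bouyer, Colange and Markey [BCM16] made the symbolic algorithm work without any bound on the clocks.

These algorithms rely on two properties of the model: guards are zones, and costs are linear in the delays. Applications often ask for more. A penalty for lateness may be quadratic, the energy used by a task is a convex function of its duration, and a deadline may concern the sum of two durations. How far can one move towards hybrid automata and still compute optimal costs? So far this has been answered case by case.

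In this paper we answer it for a whole family of extensions at once. We define *regular* guards, updates and prices by three geometric conditions, and prove the following (Theorem 4).

- All regular extensions can be used together, and optimal reachability remains PSPACE-complete.
- Any single extension that is not regular makes optimal reachability undecidable.

The family thus has one largest decidable model, and corner points solve it. The main work is in the second statement, where we cannot choose the extension. It may be a strict inequality that is available in one direction only, or a price that is slightly convex near one point.

**Related work.** Reachability is undecidable with additive constraints [AD94, BD00], even with three clocks [KLR26], and with irrational constants [Mil00]. Bouyer, Dufourd, Fleury and Petit [BDFP04] classify a list of clock updates. Jurdziński and Trivedi [JT08] show that optimal reachability is PSPACE-complete for concave prices. The closest work is by Bhave, Krishna and Trivedi [BKT16], who investigate the border of decidability for nonlinear prices. They solve the problem for piecewise-linear prices of the delay. They prove undecidability with prices such as $(1-x-2t)^2$, where cost zero enforces a linear equation. That method does not apply to $x^2$, which vanishes only on a zone. We know of no earlier dichotomy for extensions of timed automata, with or without weights.

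Our upper bound follows the corner-point method of [BBBR07, JT08]. That concavity along edge directions suffices for optima at vertices is familiar in optimization [Tar04]. Our lower bounds borrow clock wrapping from [HKPV98] and the encoding of counters by intervals from [HR00]. Hilbert's tenth problem was applied to automata with several costs in [FSSW18], and inequalities between averages are related to stochastic processes in [BM18]. The form of our theorem comes from constraint satisfaction [BK10].

The proofs are collected in the appendices.

## 2 Extended weighted timed automata

Let $X$ be a finite set of clocks. A *valuation* is a map $v\colon X\to\mathbb R_{\ge0}$. A *clock constraint* is a conjunction of atoms $x\sim c$ and *diagonal* atoms $x-y\sim c$, with $c\in\mathbb Q$ and ${\sim}\in\{<,\le,=,\ge,>\}$. A *zone* is a subset of $\mathbb R_{\ge0}^k$ defined by a clock constraint. A *polyhedron* is defined by a finite conjunction of strict or non-strict linear inequalities with rational coefficients.

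**Definition 1.** A *feature* is a tuple $\Phi=(k,O,P,f)$, where:

- $O\subseteq\{1,\dots,k\}$ is the set of *outputs*, the other positions being *inputs*;
- the *domain* $P\subseteq\mathbb R_{\ge0}^k$ is a non-empty polyhedron;
- the *price* $f\colon\overline P\to\mathbb R$ is piecewise rational: the closure $\overline P$ is a finite union of closed polyhedra, on each of which $f$ is a quotient of polynomials over $\mathbb Q$ with non-vanishing denominator;
- $P$ is bounded or $f=0$.

A *test* is a semialgebraic set $R\subseteq\mathbb R_{\ge0}^k$.

Note that prices are continuous. A disjunctive guard or a discontinuous price is modelled by several features on parallel edges.

**Definition 2.** Let $\Gamma$ be a finite set of features and tests. A *$\Gamma$-automaton* is a tuple $\mathcal A=(X,L,\ell_0,\mathsf{Goal},E,\mathsf{weight})$. Here $L$ is a finite set of locations, $\ell_0\in L$, $\mathsf{Goal}\subseteq L$, $E$ is a finite set of edges, and $\mathsf{weight}\colon L\cup E\to\mathbb Q$. Each edge has a source, a target, a clock constraint as its guard, and one of the following actions:

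- a reset of some clocks to $0$;
- a *call* $\Phi(x_1,\dots,x_k)$ of a feature of $\Gamma$, with distinct clocks at the outputs;
- a condition $(x_1,\dots,x_k)\in R$ or $(x_1,\dots,x_k)\notin R$, for a test $R$ of $\Gamma$.

A *step* from a configuration $(\ell,v)$ lets some time $t\ge0$ pass, and then takes an edge $e$ leaving $\ell$ whose guard and condition hold in $v+t$. It costs $t\cdot\mathsf{weight}(\ell)+\mathsf{weight}(e)$. If $e$ carries a call, the step chooses $z\in P$ with $z_i=(v+t)(x_i)$ for all inputs $i$. It then sets $x_j$ to $z_j$ for all outputs $j$, and also pays $f(z)$.

A *run* is a finite sequence of steps from $(\ell_0,\mathbf 0)$, and its cost is the sum of their costs. It is *accepting* if it ends in $\mathsf{Goal}$. Clocks need not be bounded.

*Example 1.* For $\Gamma=\emptyset$ we get weighted timed automata with diagonal guards. The guard $x+y\le1$ is a feature without outputs or price. The update $x:=y+1$ has $O=\{1\}$ and $P=\{z_1=z_2+1\}$. A stopwatch is obtained from the update $x:=x-y$, where $y$ measures the time spent in the current location. The energy $1/d$ of a task of duration $d\in[1,5]$ is a feature with $k=1$.

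### The optimal-reachability problem

The optimal cost $\mathsf{Opt}_{\mathcal A}$ is the infimum of the costs of the accepting runs. For a fixed $\Gamma$, *optimal reachability* asks, given a $\Gamma$-automaton $\mathcal A$ and $c\in\mathbb Q$, whether $\mathsf{Opt}_{\mathcal A}<c$. *Reachability* asks whether $\mathcal A$ has an accepting run. Numbers are written in binary.

## 3 The dichotomy

### 3.1 The criterion

A segment of $\mathbb R^k$ is *$N$-short* if, along it, each of the quantities $z_i$ and $z_i-z_j$ stays in some interval $[m/N,(m+1)/N]$ with $m\in\mathbb Z$.

**Definition 3.** A feature $(k,O,P,f)$ is *regular* if it satisfies three conditions.

- **(Z)** $\overline P$ is a zone.
- **(I)** There is a number $B$ such that, for every $z\in P$ and every output $j$, either $z_j\le B$, or there are inputs $a,b$ with $z_a\le z_j\le z_b\le z_a+B$.
- **(C)** There is an integer $N\ge1$ such that $f$ is concave on every $N$-short segment of $\overline P$ with a direction in $\{0,1\}^k$.

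A test is *regular* if it is a finite union of zones.

Condition (I) says that a large new value must be interpolated between two nearby old values. Condition (C) is weaker than concavity, because it ignores most directions and allows convex kinks along the boundaries of zones.

### 3.2 The main theorem

**Theorem 4.** *Let $\Gamma$ be a finite set of features and tests.*

1. *If all elements of $\Gamma$ are regular, then $\mathsf{Opt}_{\mathcal A}$ is a computable element of $\mathbb Q\cup\{\pm\infty\}$, and optimal reachability is PSPACE-complete.*
2. *Otherwise, no algorithm distinguishes the $\Gamma$-automata with $\mathsf{Opt}_{\mathcal A}=0$ from those with $\mathsf{Opt}_{\mathcal A}=-\infty$.*
3. *Reachability is PSPACE-complete if all tests of $\Gamma$ are regular and all its features satisfy (Z) and (I). Otherwise it is undecidable.*

*The undecidability results hold with a number of clocks that depends only on $\Gamma$.*

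*Example 2.* In the following table, prices have domain $[0,1]^k$.

| | PSPACE-complete | undecidable |
|---|---|---|
| guards | $x-y<1/3$ | $x+y<1$; $\ x\le2y$ |
| tests | finite unions of zones | $x\le\sqrt2$; $\ x^2+y^2\le3$ |
| updates | $x:=y$; $\ x:\in[0,5]$; $\ x:\in(y,z)$ provided $z-y\le1$ | $x:=y+1$; $\ x:\in(y,z)$; $\ x:=x-y$ |
| prices | concave prices; $\ -xy$; $\ \lvert x-y\rvert$ | $x^2$; $\ xy$; $\ \lvert x-2y\rvert$ |

*Remark 1.* The lower bounds use diagonal guards only when (I) fails. The theorem therefore also holds for diagonal-free automata, provided that all features with outputs have bounded domains.

We prove the upper bounds in Section 4, the undecidability of reachability in Section 5, and the remaining case in Section 6.

## 4 Computing the optimal cost

Suppose that all elements of $\Gamma$ are regular. Tests can then be replaced by guards. By (Z), each domain is defined by a Boolean combination of clock constraints, since it is a union of relatively open faces of its closure. We change the time unit so that all constants in guards and domains are integers and (C) holds with $N=1$.

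An *infinitesimal run* is defined like a run, except that delays and clock values are formal expressions $m+\varepsilon r\ge0$, with $m\in\mathbb N$ and $r\in\mathbb R$, ordered lexicographically. Guards and domains are evaluated in this order. Costs are evaluated on the integer parts $m$.

**Lemma 5.** *$\mathsf{Opt}_{\mathcal A}$ is the infimum of the costs of the accepting infinitesimal runs.*

The proof shifts together all events with the same fractional date. The arguments of each call then move in a direction of $\pm\{0,1\}^k$, which explains condition (C). Condition (I) is what allows us to forget large clock values.

**Lemma 6.** *Infinitesimal configurations admit a cost-preserving bisimulation with exponentially many classes. From it one obtains, in polynomial space, a weighted graph of exponential size in which $\mathsf{Opt}_{\mathcal A}$ is a shortest-path distance.*

Distances in a graph with rational weights, including the value $-\infty$, can be computed in NC by repeated min-plus squaring. They can therefore be computed in space polylogarithmic in the size of the graph [Bor77], which is polynomial in the size of $\mathcal A$. Reachability is PSPACE-hard already for $\Gamma=\emptyset$ [AD94]. This proves item 1 of Theorem 4. Replacing all prices by $0$ gives the first half of item 3.

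## 5 Undecidability of reachability

### 5.1 Phase programs

Most of our reductions use a feature only near one point, and we describe them in a small language. Fix a rational $0<\rho\le1/16$. For $u\in\mathbb R^{k+1}$, put $\delta(u)=(u_1-u_0,\dots,u_k-u_0)$.

A *phase program* is a nondeterministic finite automaton with finitely many registers ranging over $[-2\rho,2\rho]$. All registers are initially $0$, and one of them, written $0$, never changes. The instructions are:

- **guess** $u$, which gives the register $u$ any value in its range;
- **check** $u-u'\sim c$, with $c\in\mathbb Q$;
- **pay** $c(u-u')+c'$, with $c,c'\in\mathbb Q$;
- **call** a feature at $p+\delta(u_0,\dots,u_k)$, where $p\in\mathbb Q^k$ and the $u_i$ are registers, possibly repeated.

A call blocks unless its point lies in $P$. It pays the price of that point and changes no register. Tests and their negations are called in the same way. A guess followed by a check copies a register, or sets it to a rational constant.

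**Lemma 7.** *A phase program over $\Gamma$ can be effectively translated into a diagonal-free $\Gamma$-automaton whose accepting runs have the same set of costs. The number of clocks depends only on $\Gamma$ and on the number of registers.*

### 5.2 Guards, updates and tests

**Proposition 8.** *If a feature $\Phi$ violates (Z), then reachability is undecidable for $\{\Phi\}$-automata.*

From such a feature we may only get an inequality $t<\lambda a+(1-\lambda)b$ between three registers, for one fixed $\lambda$. It cannot enforce an equality. It does let a program compute arbitrarily good lower bounds on the acceptance probabilities of a probabilistic automaton, and this suffices.

**Proposition 9.** *If a feature $\Phi$ satisfies (Z) and violates (I), then reachability is undecidable for $\{\Phi\}$-automata.*

**Proposition 10.** *If a test $R$ is not regular, then reachability is undecidable for $\{R\}$-automata.*

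The last two proofs simulate two-counter machines, whose halting problem is undecidable [Min67].

## 6 Undecidability of optimal reachability

### 6.1 From reciprocals to Diophantine equations

A price such as $x^2$ prevents no behaviour, so we do not simulate a machine step by step. We use the way in which the optimal cost of a loop depends on its number of iterations.

A *meter* consists of three instruction sequences $\mathit{init}$, $\mathit{step}$ and $\mathit{final}$, together with a *profile* $\mu\colon[0,1]\to\mathbb R$. We require that, for every $n\ge1$, the least cost of executing $\mathit{init}\cdot\mathit{step}^n\cdot\mathit{final}$ be $\mu(1/n)$. We also require that $\mu$ be analytic at $0$, with rational Taylor coefficients and $\mu(0)=0$. The meter is *positive* if $\mu'(0)>0$, and *negative* if $\mu'(0)<0$.

*Example 3.* Take the price $x^2$. Cutting $[0,\rho]$ into $n$ pieces and paying the square of each length costs at best $\rho^2/n$. Choosing $u$, paying $-\rho u$ once and $u^2$ in each of $n$ steps costs at best $-\rho^2/(4n)$. These are a positive and a negative meter.

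**Lemma 11.** *If $\Gamma$ has a positive and a negative meter, then it is undecidable whether a phase program over $\Gamma$ has an accepting run of negative cost. This holds with a fixed number of registers.*

The proof first combines meters so as to cancel their higher-order terms, which gives $\pm1/n$ to high precision. Finite differences of reciprocals then give arbitrary polynomials, up to a positive factor and a small error.

### 6.2 Building meters

A *flat* is a non-empty affine subspace of $\mathbb R^k$ defined by equations $z_i=c$ and $z_i-z_j=c$ with $c\in\mathbb Q$. We count $\mathbb R^k$ as a flat.

**Lemma 12.** *Let a feature satisfy (Z) and violate (C), and let $A$ be the affine hull of $P$. There is a rational point $p$ in the relative interior of $P$ at which one of the following holds.*

- *(a) The restriction of $f$ to some line of $A$ through $p$, with direction in $\{0,1\}^k$, is a rational function near $p$ and has a positive second derivative at $p$.*
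- *(b) The point $p$ lies on a rational hyperplane $H$ of $A$ that is not a flat. Near $p$, the price is a rational function on each side of $H$. Along lines that cross $H$ at $p$, its slope jumps upwards.*

**Lemma 13.** *In both cases of Lemma 12 there are a positive and a negative meter, for all sufficiently small $\rho$.*

We can now finish the proof of Theorem 4. Propositions 8–10 give the second half of item 3. They also give item 2 in their cases: add a loop of weight $-1$ at the goal, and a separate accepting run of cost $0$.

In the remaining case, Lemmas 11–13 apply. Allow the program of Lemma 11 to be repeated any number of times, including zero. The optimal cost is then $-\infty$ if the program has an accepting run of negative cost, and $0$ otherwise. We conclude with Lemma 7.

### 6.3 Consequences

**Corollary 14.** *Optimal reachability is undecidable for weighted timed automata extended with the single price $x^2$ on $[0,1]$, even if all weights are non-negative.*

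**Corollary 15.** *Let $r$ be any non-constant polynomial over $\mathbb Q$. Optimal reachability is undecidable for weighted timed automata in which some locations have the cost rate $r(x)$, for a clock $x\le1$.*

**Corollary 16.** *It is decidable whether a given feature is regular.*

## 7 Conclusion

We have determined which polyhedral guards and updates, semialgebraic tests and piecewise-rational prices can be added to weighted timed automata. Whenever optimal reachability is decidable, a corner-point abstraction solves it in polynomial space. Undecidability is always caused by one extension alone.

Four questions are left open:

- prices that depend on unbounded clock values;
- unbounded updates in the absence of diagonal guards;
- a classification when all weights must be non-negative;
- the least number of clocks for which a given extension is undecidable.

## A Details for Section 4

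### A.1 Proof of Lemma 5

Fix a sequence of edges. A run along it is described by a vector $T$ of *dates*. These are $\tau_0=0$, the firing times $\tau_1\le\tau_2\le\cdots$, and one date $\tau_i-z_j$ for each output $z_j$ chosen at step $i$. Every clock value and every argument at step $i$ has the form $\tau_i-\beta$ for some date $\beta$. The runs are therefore the solutions of a Boolean combination of constraints $T_i-T_j\sim c$ with $c\in\mathbb Z$.

The *region* of $T$ is the set of vectors with $\tau_0=0$ that satisfy the same constraints of this form as $T$. It is convex and relatively open, and its closure is a union of regions. If $T$ is a run, then so is every vector of its region. The cost is an affine function plus a sum of terms $f(\tau_i-\beta_1,\dots,\tau_i-\beta_k)$, so it extends continuously to the closure.

Let $T'$ be a non-integral point of this closure, and let $S$ be the set of its dates having a given non-zero fractional part. Shift the dates of $S$ together, upwards or downwards, until their fractional part meets that of another date. The date $\tau_0$ ensures that this happens in both directions. We obtain a segment whose interior lies in the region of $T'$.

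Along this segment the argument of each call is constant or describes a $1$-short segment. Its direction is in $\{0,1\}^k$ if $\tau_i\in S$, and in $\{0,-1\}^k$ otherwise. By (C) the cost is concave along the segment. One endpoint is therefore at least as cheap as $T'$, and it has fewer distinct fractional parts.

Starting from a run $T$ and repeating this, we reach an integral point $T^0$ in the closure of its region that costs no more than $T$. For every real $\varepsilon\in(0,1]$, the vector $T^0+\varepsilon(T-T^0)$ is in the region of $T$. Read formally, it is thus an infinitesimal run, with the cost of $T^0$.

Conversely, substituting a small real $\varepsilon>0$ in an infinitesimal run gives a run. By continuity its cost tends to that of the infinitesimal run as $\varepsilon\to0$. ∎

### A.2 Proof of Lemma 6

Let the integer $M\ge1$ bound the absolute values of the constants in guards and domains, the numbers $B$ of (I), and the coordinates of all bounded domains. For tuples of natural numbers, write $m\approx m'$ if, for all indices $x,y$:

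- $m_x=m'_x$, or both exceed $2M$;
- $m_x-m_y=m'_x-m'_y$, or both exceed $M$, or both are below $-M$.

Declare $(\ell,m+\varepsilon r)$ and $(\ell,m'+\varepsilon r')$ equivalent if $m\approx m'$ and the tuples $(0,r)$ and $(0,r')$ are ordered in the same way. Equivalent tuples satisfy the same clock constraints with integer constants up to $M$. We show that every step can be matched at the same cost.

*Delays.* Match $n+\varepsilon s$ by $n+\varepsilon s'$, where $-s'$ is placed with respect to $(0,r')$ as $-s$ is with respect to $(0,r)$.

*New values.* Append the values produced by a reset or call to the first tuple, one at a time, and extend the second tuple accordingly. Infinitesimal parts are matched by density of $\mathbb R$. The integer part of the argument of a call lies in $\overline P$, where the closed condition in (I) still holds. So there are two cases for a new integer part $y$.

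- If $y\le M$, take $y'=y$. Any other entry is either the same in both tuples, or exceeds $2M$ in both and then exceeds $y$ by more than $M$.
- If $m_a\le y\le m_b\le m_a+M$, take $y'=m'_a+(y-m_a)$. Note that $m'_b-m'_a=m_b-m_a$. An entry within $M$ of $m_a$ or of $m_b$ has the same offset from entry $a$ in both tuples. Any other entry lies more than $M$ away from the whole interval, on the same side in both tuples. Finally, either $m_a=m'_a$ and $y=y'$, or both $y$ and $y'$ exceed $2M$.

The extended tuples are equivalent, so the call is legal on both sides. If it has a non-zero price, the integer parts of its arguments are at most $M$, and hence agree. The costs are therefore equal.

There are exponentially many classes. Shrinking large gaps gives each class a representative of polynomial size. We take the classes as vertices and the steps as arcs. Delays with integer part $n\ge2M+1$ lead to the same classes whatever $n$ is. We thus keep only those with $n\le2M+1$, and give weight $-\infty$ to the arcs with $n=2M+1$ that leave a location of negative rate.

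The arcs can be enumerated in polynomial space, and their finite weights are rationals of polynomial size. By Lemma 5, $\mathsf{Opt}_{\mathcal A}$ is the distance from the initial class to the goal classes. ∎

## B Details for Section 5

### B.1 Proof of Lemma 7

Each register $u$ has a clock $x_u$, and we maintain
$$x_u-x_0\equiv u \pmod 1 .$$
Every location has, for each $u$, a loop with guard $x_u=1$ that resets $x_u$. These loops preserve the invariant. A run that always takes them sees every value in $[0,1)$ on every $x_u$ once per time unit. All weights are $0$ unless stated otherwise.

To guess $u$, reset $x_u$ at a moment when $x_0\le2\rho$ or $1-2\rho\le x_0\le1$.

A call at $z=p+\delta(u)$ uses auxiliary clocks $y_1,\dots,y_k$. The automaton resets each of them once, in any order, resetting $y_i$ when $x_{u_i}$ equals the fractional part of $-p_i$. From then on $y_i\equiv x_{u_i}+p_i\pmod1$. It then applies the feature or test to $(y_1,\dots,y_k)$, on an edge with guard
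$$x_{u_0}=0\ \wedge\ \bigwedge_i\lvert y_i-p_i\rvert\le1/4 .$$
On this edge $y_i\equiv z_i\pmod 1$, and both numbers are within $1/4$ of $p_i$. Hence $y_i=z_i$. Conversely, if $z\ge0$, the edge can be reached: pick a late enough time $t$ at which $x_{u_0}=0$, and reset $y_i$ at time $t-z_i$.

At an output $j$, we pass a spare clock $y'_j$ to the feature in place of $y_j$, and afterwards verify that $y'_j=y_j$. To do so, we wait until both clocks equal a fixed integer larger than $p_j+1$. These verifications may be made in any order.

For **check** and **pay**, use the same construction with $k=1$ and $p=1$, so that $y_1=1+u-u'$ on the last edge. A check is a guard on $y_1$. To pay $c(u-u')+c'$, give rate $c$ to the location between the two edges, and weight $c'-c$ to the last edge. ∎

### B.2 Defects and chains

A flat $A$ partitions the positions $\{0,\dots,k\}$ into *blocks*, such that $\delta(u)$ is parallel to $A$ exactly when $u$ is constant on each block. For $\lambda\in(0,1)$, the *defect* of a triple is
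$$e(t;a,b)=t-\lambda a-(1-\lambda)b .$$

**Lemma B.1.** *Let $H$ be a rational hyperplane of a flat $A$, and suppose that $H$ is not a flat. There are a rational $\lambda\in(0,1)$ and an assignment $u$ of registers $t,a,b$ to the positions such that*
$$\delta(u)=(a-b)\,v+e(t;a,b)\,v' ,$$
*where $v,v'$ are rational vectors, $v$ is parallel to $H$, and $v'$ is parallel to $A$ but not to $H$.*

*Proof.* For $u$ constant on the blocks $K$, the vector $\delta(u)$ is parallel to $H$ exactly when $\sum_K\alpha_Ku_K=0$, for some rationals $\alpha_K$ with sum $0$. At least three of them are non-zero, since $H$ is not a flat. After a change of sign, at least two are negative.

Assign $a$ to one negative block, $b$ to the other negative blocks, and $t$ to all remaining blocks. Then $\sum_K\alpha_Ku_K$ is a positive multiple of $e(t;a,b)$, for a suitable $\lambda$. Since $\delta(u)$ is linear and vanishes when $t=a=b$, it is a linear function of $a-b$ and the defect. ∎

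A *chain* is a finite sequence $t_0,t_1,\dots$ of reals. Its slopes $s_j$, and its defects $e_j$ at inner indices, are defined by
$$s_j=\frac{t_j-t_{j-1}}{1-\lambda},\quad e_j=e(t_j;t_{j-1},t_{j+1})\qquad(j\text{ odd}),$$
$$s_j=\frac{t_j-t_{j-1}}{\lambda},\quad e_j=e(t_j;t_{j+1},t_{j-1})\qquad(j\text{ even}).$$
A direct computation gives
$$e_j=\lambda(1-\lambda)(s_j-s_{j+1}),\qquad t_{2i}-t_{2i-2}=(1-\lambda)s_{2i-1}+\lambda s_{2i}.\tag{1}$$
A program can guess a chain from left to right with a fixed number of registers.

### B.3 Proof of Proposition 8

**An averaging constraint.** We first find, for small $\rho$, a rational $\lambda\in(0,1)$, a sign $\sigma\in\{-1,0,1\}$ and an instruction sequence $\mathit{avg}(t;a,b)$ with the following property. It can be executed whenever the defect has sign $\sigma$, and only when the defect is zero or has sign $\sigma$. Let $A$ be the affine hull of $P$.

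Suppose that $A$ is a flat. As $\overline P$ is not a zone, it has a facet whose affine hull $H$ is not a flat. Take a rational $p$ in the relative interior of this facet. Near $p$, the set $\overline P$ is a half-space of $A$. The call at $p+\delta(u)$, with $u$ from Lemma B.1, has the required property with $\sigma=\pm1$.

Suppose now that $A$ is not a flat. Let $V$ be the space of all $u$ with $\delta(u)$ parallel to $A$. It contains $\mathbf 1=(1,\dots,1)$, and it cannot be defined by equations $u_i=u_j$. It is covered by the finitely many cones $V\cap\{u_{\pi(0)}\le\dots\le u_{\pi(k)}\}$, where $\pi$ is a permutation, so one of these cones spans it. Adding the equation $u_{\pi(0)}=0$ makes this cone pointed. Its extreme rays, together with $\mathbf 1$, then span $V$.

If every extreme ray took only two values, the rays would be generated by indicator vectors of nested sets, and $V$ would be defined by equations $u_i=u_j$. Hence some extreme ray has a rational generator $w$ with minimum $0$, maximum $1$ and a third value $\lambda$. By extremality, the only vectors of $V$ that are constant on the level sets of $w$ are the linear combinations of $\mathbf 1$ and $w$.

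Assign the registers $b,t,a$ to the levels $0,\lambda,1$, and a freshly guessed register to each other level. Call $\Phi$ at $p+\delta(u)$, with $p$ rational in the relative interior of $P$. For small $\rho$, this succeeds exactly when $u=b\mathbf 1+(a-b)w$. All entries of this vector lie between $a$ and $b$, so they can be guessed. This gives $\mathit{avg}$ with $\sigma=0$.

**Convex combinations.** We assume that $\sigma\le0$. For $\sigma=1$, negate all register values and reverse the inequalities below.

Given registers $a,b$ and a fraction $\theta=i/n\in[0,1]$, guess a chain with $t_0=a$ and $t_{2n}=b$. Apply $\mathit{avg}$ to the triple of each defect $e_j$, and return $t_{2i}$. By (1) the slopes are non-decreasing, so the sequence $t_0,t_2,\dots,t_{2n}$ is convex. The result is therefore at most $(1-\theta)a+\theta b$.

Conversely, take $s_j=(b-a)/n-\sigma\epsilon(j-c)$, where $\epsilon>0$ and the constant $c$ is chosen so that $t_{2n}=b$. All defects then have sign $\sigma$. As $\epsilon\to0$, the chain tends to one lying between $a$ and $b$, and the result tends to $(1-\theta)a+\theta b$.

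By iteration, a program can bound from below any rational convex combination of registers. The bound can be made arbitrarily tight when these registers lie in the interior of their range.

**The reduction.** By [BC03], the following is undecidable for some fixed number of states: given a probabilistic automaton with rational probabilities and a rational threshold $\theta$, is some word accepted with probability greater than $\theta$?

Our program keeps a vector $t$ with one register per state, initially $\rho$ on accepting states and $0$ elsewhere. It guesses a word from right to left. For each letter, it replaces $t$ by a lower bound on the product of the letter's stochastic matrix with $t$. Finally it bounds from below the mean of $t$ under the initial distribution, and checks that the result exceeds $\theta\rho$.

The result is at most $\rho$ times the acceptance probability of the word, and can be arbitrarily close to it. So the program has an accepting run exactly when a suitable word exists. Lemma 7 concludes. ∎

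### B.4 Proof of Proposition 9

Let the integer $M\ge1$ bound the absolute values of the constants in a Boolean combination of clock constraints defining $P$. Some $z\in P$ and output $j$ violate (I) for $B=kM$. We may take $z$ rational and, after changing the time unit and $M$ with it, integral. Put $D=kM$.

Sort $0,z_1,\dots,z_k$, and cut the list into *clusters* at the gaps larger than $M$. Each cluster has diameter at most $D$. We stay in $P$ if we translate clusters not containing $0$, as long as their order is kept and the gaps remain larger than $M$.

The cluster $K$ of $z_j$ does not contain $0$, because $z_j>D$. Since (I) is violated, the inputs in $K$ are all smaller than $z_j$ or all larger. We treat the first case. The second is symmetric, with values moving downwards.

A *window* with head $h$ is a set of $D$ clocks with values $h,h-1,\dots,h-D+1$. It contains all the inputs of the translate of $K$ that puts $z_j$ at $h+1$. To *advance* a window, call $\Phi$ on these clocks, with dedicated clocks for the inputs outside $K$ and spare clocks for the outputs. Then verify, with a diagonal guard, that output $j$ exceeds the head by $1$. That clock becomes the new head, and the lowest clock of the window becomes spare. The roles of the clocks are stored in the location.

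The automaton starts by resetting its clocks at arbitrary times, which can produce any valuation. It verifies with diagonal guards that it has three windows with equal heads $h_0=h_1=h_2$. It then simulates a two-counter machine, with counters $h_1-h_0$ and $h_2-h_0$. An increment advances one window, and a decrement advances the other two. Zero tests are diagonal guards.

The guards make every run a faithful simulation. Conversely, suppose that the machine halts in $n$ steps. Start from a valuation in which the clusters have been translated so that the gaps around $K$ exceed $M+n$, and let no more time pass. All the calls then succeed. ∎

### B.5 Proof of Proposition 10

We use three facts about a non-empty semialgebraic set $S$ [BCR98, §§2.8–2.9]. It is a finite disjoint union of connected semialgebraic analytic manifolds. The set $\overline S\setminus S$ has smaller dimension than $S$. The boundary of $S$ has smaller dimension than the ambient space.

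**Finding a piece of boundary.** Let $A$ be a flat of least dimension $d$ such that $R\cap A$ is not a finite union of zones. Then $d\ge1$. Let $S$ be the boundary of $R\cap A$ in $A$.

The set $S$ is not covered by finitely many proper flats of $A$. Otherwise it would be covered by finitely many flats of dimension $d-1$. Each open cell between them would be inside $R$ or disjoint from $R$. By minimality, $R$ would meet each of these flats in a finite union of zones. So $R\cap A$ would be a finite union of zones.

Partition $S$ into connected analytic manifolds, each inside $R$ or disjoint from $R$. Among those contained in no proper flat of $A$, choose one, $S_0$, of largest dimension $j<d$. By analyticity it meets each proper flat in a set of dimension less than $j$. The same then holds for its intersection with the closure of any other piece. Hence $S_0$ has a point near which $S=S_0$ and $A\subseteq\mathbb R_{\ge0}^k$.

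Parametrize $A$ by $d$ of the coordinates, renamed $z_1,\dots,z_d$. For a suitable order of these, there is an open box $U$ around our point in which $S$ is the graph of an analytic map $(\varphi_{j+1},\dots,\varphi_d)$ of $z_1,\dots,z_j$. The set $U\setminus S$ is connected if $j\le d-2$, and has two components if $j=d-1$. Each component is inside $R$ or disjoint from $R$. Since $S$ is the boundary, one of the following holds:

- within $U$, either $R$ or its complement is exactly the graph;
- $j=d-1$, and exactly one of the two sides of the graph is in $R$.

Say that a program *certifies* a strict inequality if it can proceed whenever the inequality holds, and only when its non-strict version holds. In both cases a program can certify $z_d<\varphi_d(z_1,\dots,z_j)$, and also the opposite inequality. In the first case it guesses a point of the graph and compares with it. In the second it calls $R$ or its negation.

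Since $S_0$ lies in no proper flat, $\varphi_d$ is not of the form $c$ or $z_i+c$ with $c$ rational. We distinguish two cases, and simulate a two-counter machine in each. A counter is decremented only after it has been tested non-zero.

**Case 1: $\varphi_d(q)$ is irrational for some rational $q$.** Take $\rho$ small, and base the calls at a rational point of $A$ above $q$ that is very close to the graph. We may choose its last coordinate $q_d$ so that $\alpha=\varphi_d(q)-q_d$ lies in $(0,\rho/4)$. A program can then certify $v-w<\alpha$ and $v-w>\alpha$ for registers $v,w\in[-\rho,\rho]$.

Put $\eta=\rho/2$. A counter value $n$ is represented by registers $l\le h$ in $[-\rho,\rho]$ such that $[l,h]$ contains a point of $n\alpha+\eta\mathbb Z$. An increment guesses $l',h'$ and certifies $l'-l<\alpha<h'-h$. A decrement is symmetric. Both registers may be shifted by $\pm\eta$ at any time. These operations preserve the representation, and the intervals can be kept arbitrarily short.

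The program initially guesses $\omega^-<0<\omega^+$. The zero test checks $[l,h]\subseteq(\omega^-,\omega^+)$. The non-zero test checks $[l,h]\subseteq(\omega^+,\eta+\omega^-)$. The value $0$ cannot pass the non-zero test, and no value can pass both tests, even with different intervals.

Before each step, a third counter is incremented and must pass the non-zero test. So no positive value reached by the machine can pass the zero test, and the simulation is faithful. Conversely, $\alpha/\eta$ is irrational, so a halting computation can be simulated with $\omega^\pm$ close enough to $0$.

**Case 2: $\varphi_d$ is rational at all rational points.** Suppose that its derivatives in all directions of $\{0,1\}^j$ were $0$ or $1$ at all rational points. By continuity its gradient would be constant, and equal to zero or to a vector of the standard basis. This was excluded above. So there are a rational $q$ and a direction $g\in\{0,1\}^j$ for which $\psi(s)=\varphi_d(q+sg)-\varphi_d(q)$ satisfies $\psi'(0)\notin\{0,1\}$.

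Base the calls above $q$ as before, now with $q_d=\varphi_d(q)$. For registers $u,v,w$ in a small interval around $0$, a program can certify $v-w<\psi(u-w)$ and the opposite inequality. If $\psi'(0)>0$, take $w=0$ and put $\chi=\psi$. If $\psi'(0)<0$, take $u=0$ and put $\chi(w)=w+\psi(-w)$.

In both cases $\chi(0)=0$, the derivative $\chi'(0)$ is positive and different from $1$, and we can certify upper and lower bounds on values of $\chi$. As $\chi$ is increasing near $0$, we can do the same for $\chi^{-1}$. We may therefore assume that $\chi'(0)<1$.

For a small rational $\eta>0$, the iterates $o_n=\chi^n(\eta)$ decrease strictly. Represent the counter value $n$ by registers $l\le o_n\le h$. Increments and decrements guess and certify bounds on the images of $l$ and $h$ under $\chi$ and $\chi^{-1}$. Fix a rational $\theta$ with $o_1<\theta<o_0$. The zero test is $l>\theta$, and the non-zero test is $h<\theta$. Again the simulation is faithful, and every halting computation can be simulated with short enough intervals.

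Lemma 7 concludes in both cases. ∎

## C Details for Section 6

### C.1 Proof of Lemma 11

Let $\mu_+$ and $\mu_-$ be the two profiles. By [Mat93] there are $r$ and $d$ for which it is undecidable whether a polynomial $Q\in\mathbb Z[x_1,\dots,x_r]$ of degree at most $d/2$ has a root in $\mathbb N^r$. Put $W=2Q^2-1$. On $\mathbb N^r$, it equals $-1$ at the roots of $Q$ and is at least $1$ elsewhere.

**Step 1: accurate reciprocals.** Consider the functions $n\mapsto\mu_\pm(1/(\alpha n+\beta))$, for integers $\alpha\ge1$ and $\beta\ge0$. We claim that they have two non-negative rational combinations $\iota_+,\iota_-$ with
$$\lvert\iota_\pm(n)\mp1/n\rvert\le C\,n^{-d-2}\qquad(n\ge1)\tag{2}$$
for some constant $C$.

Map each function to the vector of coefficients of $n^{-1},\dots,n^{-d-1}$ in its expansion at infinity. This vector is rational. Let $\mathcal K\subseteq\mathbb R^{d+1}$ be the convex cone generated by these vectors.

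For fixed $\beta$, the vector of $\alpha\,\mu_\pm(1/(\alpha n+\alpha\beta))$ tends to that of $\mu'_\pm(0)/(n+\beta)$ as $\alpha\to\infty$. The vector of $1/(n+\beta)$ is $(1,-\beta,\dots,(-\beta)^d)$, and for $\beta=0,\dots,d$ these vectors form a basis. The closure of $\mathcal K$ thus contains a basis and its opposite, so $\mathcal K$ is dense. A dense convex subset of $\mathbb R^{d+1}$ is the whole space.

In particular $\pm(1,0,\dots,0)\in\mathcal K$. By Carathéodory's theorem each of these vectors is a non-negative combination of linearly independent generators, and the coefficients are then rational. This proves (2). The functions $\iota_\pm$ and the constant $C$ do not depend on $Q$.

**Step 2: polynomials.** The $d$-th powers of the affine forms with coefficients in $\mathbb N$ span the polynomials of degree at most $d$. Indeed, a linear functional that vanishes on all of them gives a polynomial in the coefficients that vanishes on $\mathbb N^{r+1}$, so it is zero. Fix a basis $(\Lambda_j^d)_j$, and write $W=\sum_jc_j\Lambda_j^d$ with $c_j\in\mathbb Q$.

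Introduce a new variable $y\in\mathbb N$ and an integer constant $m_0\ge1$, fixed below. Put
$$m=m_0+x_1+\dots+x_r,\qquad n=m+y,\qquad\Theta=m^{d+1}/n^{d+2}.$$
We use the finite-difference identity
$$T_q(\Lambda):=\frac1{q!}\sum_{i=0}^q\binom qi\frac{(-1)^i}{n+i\Lambda}=\frac{\Lambda^q}{\prod_{i=0}^q(n+i\Lambda)} .$$
It gives
$$\Bigl\lvert T_d(\Lambda_j)-\frac{\Lambda_j^d}{n^{d+1}}\Bigr\rvert\le\frac{d^2\Lambda_j^{d+1}}{n^{d+2}},\qquad\frac{\Theta}{(d+2)!}\le T_{d+1}(m)\le\Theta .$$

To *realize* a linear combination of reciprocals, replace each term $c/(n+i\Lambda)$ by $\lvert c\rvert\,\iota_{\operatorname{sign}c}(n+i\Lambda)$. By (2), this changes the value by at most $Cn^{-d-2}\sum\lvert c\rvert$.

Let $S_1$ realize $\sum_jc_jT_d(\Lambda_j)$. Each $\Lambda_j$ is at most a constant times $m$. We can therefore compute from $Q$ an integer $K$ with
$$\lvert S_1-W/n^{d+1}\rvert\le K\Theta .$$
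Let $S_2$ realize $T_{d+1}(m)$. The error is at most a constant times $\Theta/m^{d+1}$. We fix $m_0$, independently of $Q$, so that $\Theta/(2(d+2)!)\le S_2\le2\Theta$.

The sum $S=S_1+2K(d+2)!\,S_2$ then satisfies
$$W(x)\ \le\ n^{d+1}S(x,y)\ \le\ W(x)+K'm^{d+1}/n$$
for some $K'$ independent of $x$ and $y$. If $Q$ has no root, $S$ is always positive. If $x$ is a root, then $S(x,y)<0$ for large $y$.

**Step 3: the program.** After clearing denominators, $S$ is a sum of terms $w\,\mu_\pm(1/\Lambda(x,y))$. Here $w$ is a positive integer, and $\Lambda$ is an affine form with coefficients in $\mathbb N$ and a positive constant term. The number of terms is bounded independently of $Q$.

For each term, take a copy of the corresponding meter on its own registers, with every **pay** and **call** repeated $w$ times. The program runs all the sequences $\mathit{init}$. It then has one loop for each of $x_1,\dots,x_r,y$. The body of a loop runs each meter for as many steps as the coefficient of that variable in its form $\Lambda$. Finally the program runs the steps for the constant terms, and all the sequences $\mathit{final}$.

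The meters do not interact. The least cost of the runs with loop counts $(x,y)$ is therefore $S(x,y)$. So a run of negative cost exists exactly when $Q$ has a root. ∎

### C.2 Proof of Lemma 12

Since (C) fails, $f\ne0$, so $P$ is bounded. By (Z), $A$ is a flat. Choose a finite set $\mathcal H$ of rational hyperplanes of $A$, including those of the facets of $\overline P$, such that $f$ is a single pole-free rational function on each closed cell in $\overline P$. Let $N_0$ be a common denominator of the constants in the equations of those members of $\mathcal H$ that are flats.

We only use that (C) fails for $N=N_0$. Take an $N_0$-short segment, with direction in $\{0,1\}^k$, on which $f$ is not concave. The hyperplanes $z_i=m/N_0$ and $z_i-z_j=m/N_0$ that do not contain $A$ cut the relative interior of $P$ into open convex cells. The segment crosses none of these hyperplanes, so it lies in the closure of one cell $K$.

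Contract the segment slightly towards a point of $K$, and then perturb it while keeping its direction. We obtain a segment in $K$ with rational endpoints, which lies in no member of $\mathcal H$ and meets no intersection of two members. By continuity, $f$ is still not concave on it.

Along this segment, $f$ is a continuous piecewise-rational function of one variable, with rational breakpoints. So either its second derivative is positive at some rational point between breakpoints, or its slope jumps upwards at a breakpoint $p$. The first alternative is (a).

In the second, $p$ lies on exactly one $H\in\mathcal H$, and $H$ is not a flat because it meets $K$. The two pieces of $f$ agree on $H$ near $p$. Their differentials at $p$ thus differ by a linear form that vanishes on the direction of $H$. The slope therefore jumps upwards along every line crossing $H$ at $p$, which is (b). ∎

### C.3 Proof of Lemma 13

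**Case (a).** Let $v\in\{0,1\}^k$ be the direction. Let $g(s)$ be $f(p+sv)$ minus its Taylor polynomial of degree $1$ at $0$, which has rational coefficients. A program pays $g(u-u')$ with one **call** and one **pay**. The call assigns $u$ to the positions $i$ with $v_i=1$, and $u'$ to all other positions, including $0$. Take $\rho$ so small that $g$ is defined and $g''>0$ on $[-4\rho,4\rho]$.

The positive meter starts with $t_0=0$. Its $i$-th step guesses $t_i$ and pays $g(t_i-t_{i-1})$. It ends by checking $t_n=\rho$. By Jensen's inequality, its least cost is $n\,g(\rho/n)$. Its profile is $\mu_+(\xi)=g(\rho\xi)/\xi$, and $\mu'_+(0)=g''(0)\rho^2/2>0$.

For the negative meter, fix a rational $0<\gamma<g'(\rho)$. The meter guesses $u$ and pays $-\gamma u$, and each step pays $g(u)$. Let $h$ be the inverse function of $g'$. It is analytic at $0$, with rational Taylor coefficients. The minimum of $n\,g(u)-\gamma u$ is attained at $u=h(\gamma/n)$. The profile is thus
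$$\mu_-(\xi)=g(h(\gamma\xi))/\xi-\gamma\,h(\gamma\xi),\qquad\mu'_-(0)=-\gamma^2/(2g''(0))<0 .$$

**Case (b).** By Lemma B.1, a call pays $\phi(a-b,e(t;a,b))$, where $\phi(w,e)=f(p+wv+ev')$. Let $\partial^-<\partial^+$ be the left and right derivatives of $\phi$ in $e$ at the origin. Put
$$F(w,e)=\phi(w,e)-\phi(0,0)-w\,\partial_w\phi(0,0)-e\,(\partial^++\partial^-)/2,\qquad G(w)=F(w,0).$$
The subtracted terms have rational coefficients, so a program can pay $F$. The function $G$ is rational near $0$, and $G(0)=G'(0)=0$. With $\kappa=(\partial^+-\partial^-)/4$, there is a constant $C$ such that, near the origin,
$$F(w,e)\ge G(w)+\kappa\lvert e\rvert,\qquad\lvert G'(w)\rvert\le C\lvert w\rvert .\tag{3}$$
Put $\gamma=\kappa\lambda(1-\lambda)/2$. Take $\rho$ so small that the calls stay in $P$, that (3) holds for $\lvert w\rvert,\lvert e\rvert\le4\rho$, and that $5C\rho\le\gamma$.

Both meters guess a chain $0=t_0\le t_1\le\dots\le t_{2n+1}$.

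- The sequence $\mathit{init}$ sets $t_0$, guesses $t_1$ and pays $\pm\gamma t_1$.
- The $i$-th step guesses $t_{2i}$ and $t_{2i+1}$, and pays $F$ on the triples of the defects $e_{2i-1}$ and $e_{2i}$.
- The sequence $\mathit{final}$ checks $t_{2n}=\rho$.

Put $w_j=t_{j+1}-t_{j-1}\ge0$. The cost of an execution is
$$\pm\gamma t_1+\sum_{j=1}^{2n}F\bigl((-1)^jw_j,\,e_j\bigr).$$

Let $s=\rho/n$ and $\Delta=\sum_{j=1}^{2n}\lvert s_j-s_{j+1}\rvert$. By (1), we have $\kappa\sum_j\lvert e_j\rvert=2\gamma\Delta$, and $s$ is a weighted mean of the slopes. Hence $\lvert s_j-s\rvert\le\Delta$ for all $j$. Each $w_j$ is a weighted mean of $s_j$ and $s_{j+1}$, and $t_1=(1-\lambda)s_1$. It follows that
$$\lvert w_j-s\rvert\le\Delta,\qquad\lvert t_1-(1-\lambda)s\rvert\le\Delta .$$
Moreover $\sum_jw_j\le t_{2n}+t_{2n+1}\le3\rho$. By (3),
$$\sum_{j=1}^{2n}\bigl\lvert G((-1)^jw_j)-G((-1)^js)\bigr\rvert\le C\Delta\sum_{j=1}^{2n}(w_j+s)\le5C\rho\,\Delta .$$
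The cost is therefore at least
$$n\bigl(G(s)+G(-s)\bigr)\pm\gamma(1-\lambda)s+(\gamma-5C\rho)\Delta .$$

The last term is non-negative. The chain with all slopes equal to $s$ has $\Delta=0$, stays in $[0,2\rho]$, and attains the bound. The profiles are thus
$$\mu_\pm(\xi)=\frac{G(\rho\xi)+G(-\rho\xi)}{\xi}\pm\gamma(1-\lambda)\rho\,\xi,\qquad\mu'_\pm(0)=G''(0)\rho^2\pm\gamma(1-\lambda)\rho .$$
For small $\rho$, the first meter is positive and the second is negative. ∎

### C.4 Proofs of Corollaries 14–16

*Corollary 14.* Apply Lemma 11 to the meters of Example 3, with calls based at $p=0$. The only **pay** instructions are $\rho(0-u)$. They occur in the sequences $\mathit{init}$, so every accepting run executes the same number $q$ of them. Lemma 7 implements each by a rate $\rho$ and an edge of weight $-\rho$. Replace these edge weights by $0$. All weights are now non-negative, and $Q$ has a root exactly when $\mathsf{Opt}_{\mathcal A}<q\rho$. ∎

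*Corollary 15.* Consider the price $f(x,y)=\int_{x-y}^xr(s)\,ds$ on the zone $0\le y\le x\le1$. Its second derivative is $r'(x)$ in direction $(1,1)$, and $-r'(x-y)$ in direction $(0,1)$. One of them is positive on a non-empty open set, so (C) fails.

In the automaton of Lemma 7, a call $f(y_1,y_2)$ needs $y_2\le y_1$, so we may insist that $y_1$ be reset first. Replace the call by the guard $y_1\le1$. Give the rate $r(y_1)$ to the location between the reset of $y_2$ and that edge. The costs of accepting runs are unchanged, so the reduction of Theorem 4 applies. ∎

*Corollary 16.* Condition (Z) is decided by computing, with linear programming, the least closed zone containing $P$ and comparing it with $\overline P$. Condition (I) is a first-order sentence over the reals.

Assume (Z). If $P$ is unbounded, then $f=0$ and (C) holds. Otherwise (I) holds, and we compute the number $N_0$ of Appendix C.2. If (C) fails for $N_0$, the proofs of Lemmas 11–13 make optimal reachability undecidable for this feature. By item 1 of Theorem 4, (C) then fails for every $N$. So (C) is equivalent to its instance $N=N_0$. This is a first-order sentence over the real field, and is decidable by Tarski's theorem. ∎
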